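\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sch}{\mathbb{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
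\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Minimal Free Resolutions\\ Without Koszul Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Buchsbaum--Eisenbud--Horrocks bounds hold for a module of finite
length whenever its minimal free resolution is a DG module over the
Koszul complex on some system of parameters. We show that no such
system need exist, answering a question recorded by Avramov, Iyengar,
and Neeman. There are counterexamples over every regular local ring of
dimension at least three, cyclic ones in every dimension at least four,
and Gorenstein ones in dimension five over the complex numbers. None of
these three dimensions can be lowered. The first two results follow from
a sharp inequality: a Koszul action in dimension $n$ on the resolution of
a module with $b\le n$ minimal generators forces
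$\beta_i\ge\binom{n}{i}+\binom{n-1}{i}+\dots+\binom{n-b+1}{i}$.
The third uses a cohomological obstruction, which we evaluate on linear
sections of the spinor tenfold. As an application, no nonhyperelliptic
curve embedded by a complete linear series of large degree has a minimal
DG algebra resolution.
\end{abstract}

\section*{Introduction}

Let $(R,\fm,\Bbbk)$ be a regular local ring of dimension $n$, and let $F$
be the minimal free resolution of a nonzero module $M$ of finite length.
We say that a sequence $\boldsymbol f$ in $R$ \emph{acts} on $F$ if $F$
can be made into a DG module over the Koszul algebra $K(\boldsymbol f)$.
If $M=R/I$ and $F$ is a DG algebra, then every sequence in $I$ acts.
Buchsbaum and Eisenbud deduced the bounds $\beta_i(M)\ge\binom ni$ from
such a structure \cite[Proposition 1.4]{BE77}. Their conjecture that
multiplicative structures always exist was the original approach to these
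bounds, now called the Buchsbaum--Eisenbud--Horrocks conjecture. Walker
proved the weaker bound $\sum\beta_i(M)\ge2^n$ outside characteristic two
by a different method \cite{Wal17}; see \cite{BG21} for a survey.

Minimal resolutions need not be DG algebras
\cite{Avr81,Sri92,Sri96,Kat19}. Nelson recently proved that Katthän's
example has no associative multiplication at all, although its Avramov
obstructions vanish, and he studied multiplicative comparison maps with
rank bounds in view \cite{Nel26}. These results leave the approach of
Buchsbaum and Eisenbud open, because it needs only the action of
\emph{one} system of parameters. Avramov exhibited particular regular
sequences that do not act, but his obstruction vanishes for sequences in
$\fm\cdot\operatorname{ann}M$ \cite{Avr81}. Avramov, Iyengar, and Neeman
derive rank bounds from an action of any system of parameters, and record
as open whether a suitable one, for instance a sequence of high powers,
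always acts on $F$ \cite[Section 5]{AIN18}. The small complexes of Iyengar
and Walker \cite{IW18} admit no such action, but they are not resolutions.
We show that the answer is negative, even for Gorenstein quotients.

\begin{mainA}[Nonexistence of Koszul actions]
In each of the following cases there is an $R$-module $M$ of finite length
such that no system of parameters of $R$ acts on the minimal free
resolution of $M$.
\begin{enumerate}
\item $R$ is any regular local ring of dimension $n\ge3$, and $M$ has two
generators.
\item $R$ is any regular local ring of dimension $n\ge4$, and $M=R/I$ has
length $n+4$.
\item $R=\CC[[x_1,\dots,x_5]]$, and $M=R/I$ is Gorenstein of length $12$.
\end{enumerate}
\end{mainA}

The three parts are Theorems \ref{thm:modules}, \ref{thm:cyclic}, and
\ref{thm:gorenstein}. Each begins in the first possible dimension. Actions
always exist on resolutions of length at most two (Remark~\ref{rem:two}),
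and minimal DG algebra resolutions exist for cyclic modules in dimension
three \cite{BE77} and for Gorenstein quotients in dimension four
\cite{KM80}.

The first two parts hold because an action forces more than the binomial
bounds.

\begin{mainB}[The rank inequality]
Let $R$ be a noetherian local ring, and let $F$ be a nonnegative complex of
finite free $R$-modules such that $H_0(F)$ is minimally generated by $b$
elements. If part of a system of parameters $f_1,\dots,f_n$ acts on $F$,
then
\[
\rank F_i\ \ge\ \sum_{k=0}^{\min\{b,n\}-1}\binom{n-k}{i}\qquad(i\ge0).
\]
For all $1\le b\le n$, equality holds in every degree for some minimal
resolution of a module of finite length over $\Bbbk[[x_1,\dots,x_n]]$.
\end{mainB}

This is Theorem \ref{thm:rank} together with Example \ref{ex:sharp}. The
term $k=0$ is the bound of \cite{BE77,AIN18}. For $b=2$ the right side is
one of the bounds found by Charalambous and Evans for multigraded modules
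\cite{CE91}. As in \cite{AIN18}, the proof rests on the canonical element
theorem. The new step is to apply that theorem on a blowup, where a
combination of generators with coefficients in the fraction field becomes
a minimal generator. This step is in the spirit of the order ideal
arguments of Evans and Griffith \cite{EG81}.

Applied to the dual complex, Theorem B becomes a test on the last two Betti
numbers of an ideal. The test excludes DG algebra structures for all
nonhyperelliptic curves of large degree and for a family of Segre
varieties. For Gorenstein ideals it gives nothing new. There we show instead
that an action forces a certain cup square to vanish on the punctured
spectrum, and we compute that square with the Cayley four-form. Srinivasan's
Gorenstein example of grade five \cite{Sri96} excludes algebra structures,
whereas ours excludes module structures for all parameters at once.

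We do not decide the Buchsbaum--Eisenbud--Horrocks conjecture itself. Our
results show that it cannot be proved by finding a Koszul action on the
minimal resolution. In fact, the longest regular sequence that acts may
have length only $O(\sqrt n)$.

Section \ref{sec:rank} proves the rank inequality. Section
\ref{sec:examples} deduces the counterexamples for modules and cyclic
modules and gives the geometric applications. Section \ref{sec:gor} treats
the Gorenstein case.

All DG algebras are strictly graded-commutative. Actions and products are
never assumed to respect an internal grading. The rank of a map of free
modules is the largest size of a nonzero minor.

\section{Rank bounds from a Koszul action}\label{sec:rank}

In this section $(R,\fm,\Bbbk)$ is a noetherian local ring, and $F$ is a
complex of finite free $R$-modules with $F_i=0$ for $i<0$.

\subsection{Koszul actions}

An action of $\boldsymbol f=f_1,\dots,f_n$ on $F$ is the same as a family of
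$R$-linear maps $\sigma_1,\dots,\sigma_n\colon F\to F$ of degree one with
\begin{equation}\label{eq:action}
\dd\sigma_i+\sigma_i\dd=f_i,\qquad\sigma_i^2=0,\qquad
\sigma_i\sigma_j+\sigma_j\sigma_i=0.
\end{equation}
For $v\in R^n$, put $\sigma_v=\sum v_i\sigma_i$ and $f(v)=\sum v_if_i$. Then
\begin{equation}\label{eq:linear}
\dd\sigma_v+\sigma_v\dd=f(v),\qquad\sigma_v^2=0.
\end{equation}
Hence every sequence in the ideal $\langle\boldsymbol f\rangle$ also acts.
The relations \eqref{eq:action} are preserved by base change and by
transposition. If $F$ is a DG algebra resolution of $R/I$ and
$\boldsymbol f\subseteq I$, then multiplication by elements $a_i\in F_1$
with $\dd a_i=f_i$ defines an action.

\begin{rem}\label{rem:two}
If $F$ is a resolution of $M$ of length at most two, then every sequence in
$\operatorname{ann}M$ acts. Indeed, choose any homotopies $\sigma_i$ for the
$f_i$. The maps $\sigma_i^2$ and $\sigma_i\sigma_j+\sigma_j\sigma_i$ commute
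with $\dd$, and their only possible component is $F_0\to F_2$. They vanish
because $\dd\colon F_2\to F_1$ is injective.
\end{rem}

We use the canonical element theorem, due to Hochster for rings containing
a field \cite{Hoc83} and completed by André \cite{And18}. The form below is
contained in \cite[Theorem 4.3]{AIN18}.

\begin{thm}[Canonical element theorem]\label{thm:ce}
Let $S$ be a noetherian local ring of dimension $s$ with residue field
$\ell$, let $\boldsymbol g$ be a system of parameters, and let $G$ be a
complex of free $S$-modules. If a chain map
$\varphi\colon K(\boldsymbol g)\to G$ satisfies
$H_0(\ell\otimes\varphi)\ne0$, then $\varphi_s\ne0$.
\end{thm}

\subsection{Products on a combination of generators}\label{sec:products}

For this subsection, assume that $R$ is a complete local domain of dimension
$n\ge1$ with fraction field $L$, and that a system of parameters
$\boldsymbol f$ acts on $F$. Choose $z_1,\dots,z_b\in F_0$ lifting a minimal
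generating set of $H_0(F)$. They are part of a basis of $F_0$. Let $E$ be
their span in $F_0\otimes L$. The exterior algebra $\Lambda=\bigwedge L^n$
acts on $F\otimes L$ through the maps $\sigma_v$, $v\in L^n$. Put
\[
E_j=\{u\in E\mid\Lambda^ju=0\}.
\]

\begin{lem}\label{lem:blowup}
For $1\le j\le n$, one has $\codim_E E_j\ge\min\{b,n-j+1\}$.
\end{lem}

\begin{proof}
Put $k=\min\{b,n-j+1\}$. It suffices to show that $\Lambda^ju\ne0$ for every
nonzero $u=c_1z_1+\dots+c_kz_k$ with $c_i\in L$.

Choose a valuation ring of $L$ dominating $R$. Divide $u$ by a coefficient of
least value and renumber, so that $c_1=1$ and all $c_i$ lie in the valuation
ring. Then $B=R[c_2,\dots,c_k]$ satisfies $\fm B\ne B$. Let $\mathfrak q$ be
a minimal prime over $\fm B$, and put $S=B_{\mathfrak q}$, with residue field
$\ell$. Since $R$ is universally catenary, the dimension formula
\cite[Theorem 15.6]{Mat86} gives
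\[
s:=\dim S=n-\operatorname{trdeg}_{\Bbbk}\ell\ \ge\ n-k+1\ \ge\ j.
\]

The ideal $\langle\boldsymbol f\rangle S$ is primary to the maximal ideal of
$S$, so it contains a system of parameters $g_i=f(v_i)$, $1\le i\le s$, with
$v_i\in S^n$. The maps $\sigma_{v_i}$ define an action of $\boldsymbol g$ on
$F\otimes S$. Since $u\in F_0\otimes S$ is a cycle, the rule $a\mapsto au$ is
a chain map $K(\boldsymbol g)\to F\otimes S$. The classes of $z_1,\dots,z_b$
form a basis of $H_0(F\otimes\ell)$, and $c_1=1$, so $u$ has nonzero class
there. Theorem \ref{thm:ce} gives
$\sigma_{v_1}\cdots\sigma_{v_s}u\ne0$. As $S\subseteq L$ and $s\ge j$, it
follows that $\Lambda^ju\ne0$.
\end{proof}

The next lemma replaces the common kernel $E_j$ by the kernel of a single
product. The field $L$ is infinite, so we may speak of general vectors in
$L^n$.

\begin{lem}\label{lem:generic}
Let $\rho_j$ be the maximal rank of $\sigma_{v_1}\cdots\sigma_{v_j}$ on $E$,
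where $v_1,\dots,v_j\in L^n$. Then $\rho_j\ge\min\{b,n-j+1\}$ for
$1\le j\le n$.
\end{lem}

\begin{proof}
We use descending induction. Since $\Lambda^n$ has dimension one,
$\rho_n=\codim E_n$, and Lemma~\ref{lem:blowup} applies. Let $j<n$. Clearly
$\rho_j\ge\rho_{j+1}$, and if the inequality is strict, the assertion follows
from the one for $j+1$.

Suppose that $\rho_j=\rho_{j+1}$. Write $\ker(v_1,\dots,v_i)$ for the kernel
of $\sigma_{v_1}\cdots\sigma_{v_i}$ on $E$. By anticommutativity,
\[
\ker(v_1,\dots,v_j)\subseteq\ker(v_1,\dots,v_{j+1})\supseteq
\ker(v_2,\dots,v_{j+1}).
\]
For general vectors these three spaces have the same dimension, so they
coincide. Repeating this $j$ times gives
\[
\ker(v_1,\dots,v_j)=\ker(v_{j+1},\dots,v_{2j})
\]
on a dense open set of $2j$-tuples. Fix general $v_1,\dots,v_j$. Their kernel
is then killed by the product of a general $j$-tuple, and therefore by the
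product of every $j$-tuple. It is thus contained in $E_j$. Hence
$\rho_j\ge\codim E_j$, and Lemma \ref{lem:blowup} finishes the proof.
\end{proof}

\subsection{The inequality}

\begin{thm}[Rank inequality]\label{thm:rank}
Let $f_1,\dots,f_n$, with $n\ge1$, be part of a system of parameters of $R$
that acts on $F$. Let $b$ be the minimal number of generators of $H_0(F)$,
and put $c=\min\{b,n\}$. For all $i\ge1$,
\[
\rank(\dd\colon F_i\to F_{i-1})\ge\sum_{k=0}^{c-1}\binom{n-1-k}{i-1},
\qquad
\rank F_i\ge\sum_{k=0}^{c-1}\binom{n-k}{i}.
\]
Moreover,
\begin{equation}\label{eq:first}
\rank F_1\ \ge\ b+\sum_{k=0}^{c-1}(n-1-k).
\end{equation}
\end{thm}

\begin{proof}
Extend $\boldsymbol f$ to a system of parameters and factor out the added
elements. Then complete, and factor out a minimal prime of dimension $n$.
These operations preserve $b$ and the ranks of the $F_i$, and they cannot
increase the ranks of the differentials. We may therefore assume that we are
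in the setting of Subsection \ref{sec:products}.

Choose general $v_1,\dots,v_n\in L^n$, so that $f(v_1)\ne0$ and each product
$\pi_j=\sigma_{v_1}\cdots\sigma_{v_j}$ has rank $\rho_j$ on $E$. Next choose
general $u_0,\dots,u_{c-1}\in E$. By Lemma \ref{lem:generic}, for each $j$
the vectors
\begin{equation}\label{eq:independent}
\pi_ju_k\qquad(0\le k<c,\ \ k\le n-j)
\end{equation}
are linearly independent. For $A\subseteq\{1,\dots,n\}$, let $\sigma_A$ be the
product of the $\sigma_{v_a}$, $a\in A$, in increasing order. We claim that
the vectors
\begin{equation}\label{eq:vectors}
\sigma_Au_k\qquad(0\le k<c,\ \ 1\in A\subseteq\{1,\dots,n-k\},\ \ |A|=i)
\end{equation}
are linearly independent.

Consider a nontrivial relation among them. Let $j$ be the largest integer in
any set $A$ occurring with a nonzero coefficient, and choose such a set
$A_0$ containing $j$. Apply $\sigma_{\{1,\dots,j\}\setminus A_0}$. Every other
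occurring set is an $i$-element subset of $\{1,\dots,j\}$, so it meets the
complement of $A_0$ and its terms are killed. What remains is a nontrivial
relation among the $\pi_ju_k$ with $j\le n-k$. This contradicts
\eqref{eq:independent} and proves the claim.

The vectors \eqref{eq:vectors} lie in the image of $\sigma_{v_1}$. The
differential is injective on that image, because
$\sigma_{v_1}\dd\sigma_{v_1}=f(v_1)\sigma_{v_1}$ by \eqref{eq:linear}.
Counting the vectors gives the first inequality.

Finally, $F\otimes L$ is exact, since $f(v_1)$ is a unit homotopic to zero.
Thus $\rank F_i$ is the sum of the ranks over $L$ of the two adjacent
differentials, and Pascal's rule gives the second inequality. The map
$F_1\otimes L\to F_0\otimes L$ is onto, so it has rank at least $b$. This
gives \eqref{eq:first}.
\end{proof}

\begin{example}[Equality]\label{ex:sharp}
Let $R=\Bbbk[[x_1,\dots,x_n]]$ and $1\le b\le n$. Let $T$ be the Taylor
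algebra on the $b+1$ monomials
\[
x_1^2,\ \dots,\ x_b^2,\quad x_1x_2\cdots x_b.
\]
The only unit coefficient in its differential arises by deleting the last
monomial from the top face. Hence $G=T/(T_{b+1}+\dd T_{b+1})$ is a minimal DG
algebra resolution. It has ranks $\binom{b+1}{i}$ for $i<b$ and rank $b$ in
degree $b$. The DG algebra $G\otimes K(x_{b+1},\dots,x_n)$ is the minimal
resolution of an artinian quotient of $R$, so a system of parameters acts on
it and on its dual. The dual minimally resolves a module of finite length,
with Poincaré polynomial
\[
(1+t)^{n-b}\sum_{m=1}^{b}(1+t)^m=\sum_{k=0}^{b-1}(1+t)^{n-k}.
\]
This module has $b$ generators and attains the bounds of Theorem
\ref{thm:rank}.
\end{example}

\begin{cor}[The test on the last two Betti numbers]\label{cor:type}
Let $F$ be a minimal free resolution of length $n$, with Betti numbers
$\beta_i$, and suppose that $t=\beta_n\le n$. If a regular sequence of length
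$n$ acts on $F$, then
\[
\beta_{n-1}\ \ge\ tn-\binom t2.
\]
In particular, this holds if $F$ is a DG algebra resolution of $R/I$ and $I$
has grade $n$.
\end{cor}

\begin{proof}
A regular sequence is part of a system of parameters. Apply Theorem
\ref{thm:rank} to $\Hom_R(F,R)$, indexed so that $F_n^*$ is in degree zero.
By minimality, its zeroth homology needs $t$ generators.
\end{proof}

\section{Modules, cyclic modules, and projective varieties}
\label{sec:examples}

In this section $(R,\fm,\Bbbk)$ is again a noetherian local ring. Each
example is obtained by comparing two consecutive Betti numbers with Theorem
\ref{thm:rank}.

\subsection{Buchsbaum--Rim modules}

Let $x_1,\dots,x_n$ be a system of parameters of $R$, and let $M_b$ be the
cokernel of the $b\times(b+n-1)$ matrix
\[
\begin{pmatrix}
x_1&x_2&\cdots&x_n&&\\
&\ddots&\ddots&&\ddots&\\
&&x_1&x_2&\cdots&x_n
\end{pmatrix}.
\]
Modulo a prime $\mathfrak p\ne\fm$, the first $x_j\notin\mathfrak p$ is the
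diagonal entry of a triangular $b\times b$ submatrix. Thus $M_b$ has finite
length. If $R$ is Cohen--Macaulay, it is resolved by a Buchsbaum--Rim
complex.

\begin{thm}\label{thm:modules}
Let $R$ have dimension $n\ge3$.
\begin{enumerate}
\item If $b\ge2$, no system of parameters acts on the minimal free resolution
of $M_b$.
\item If a regular sequence of length $m$ acts on the minimal free resolution
of $M_n$, then $\binom m2\le n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\beta_0(M_b)=b$ and $\beta_1(M_b)\le b+n-1$. In the first case,
\eqref{eq:first} would give $n-1\ge(n-1)+(n-2)$, which is false. In the
second case it gives $n-1\ge\sum_{k<m}(m-1-k)=\binom m2$.
\end{proof}

For $R=\Bbbk[[x,y,z]]$, the smallest example is
\[
M_2=\coker\begin{pmatrix}x&y&z&0\\0&x&y&z\end{pmatrix},
\]
which has length four and Betti numbers $(2,4,4,2)$.

\subsection{Algebras defined by three quadrics}

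Now let $R$ be regular of dimension $n\ge4$, and let $x_1,\dots,x_n$ generate
$\fm$. Define three symmetric bilinear forms on $Y=\fm/\fm^2$ by
\[
\begin{aligned}
p_1(x_i,x_j)&=1\quad\text{if }i+j=n+1,\\
p_2(x_i,x_j)&=1\quad\text{if }i+j=n,\\
p_3(x_n,x_n)&=1,
\end{aligned}
\]
with all other values on pairs of basis elements equal to zero. They give a
surjection $\fm^2\to\fm^2/\fm^3\to\Bbbk^3$. Let $I$ be its kernel. Then $R/I$
has Hilbert function $(1,n,3)$. For $n=4$,
\[
I=\langle x_1^2,\ x_1x_2,\ x_2x_4,\ x_3^2,\ x_3x_4,\ x_1x_4-x_2x_3,\
x_1x_3-x_2^2\rangle+\fm^3.
\]

\begin{thm}\label{thm:cyclic}
No system of parameters of $R$ acts on the minimal free resolution of $R/I$.
\end{thm}

\begin{proof}
We show that $\beta_n=3$ and $\beta_{n-1}\le2n$. Since $2n<3n-3$, the theorem
then follows from Corollary \ref{cor:type}.

Let $A=\Bbbk\oplus Y\oplus\Bbbk^3$ be the associated graded ring of $R/I$. The
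number $\beta_{n-i}$ is the dimension of the Koszul cohomology
$H^i(\boldsymbol x;R/I)$. Filtering by powers of $\fm$ shows that it is at
most $\dim H^i(\boldsymbol x;A)$. The form $p_1$ is nondegenerate, so the
socle of $A$ is $A_2$. Since $\fm^2/I$ lies in the socle of $R/I$, we get
$\beta_n=3$.

The space $H^1(\boldsymbol x;A)$ is the sum of the middle cohomology groups of
\[
0\to Y^*\to Y\otimes{\textstyle\bigwedge^2}Y^*,\qquad
\Bbbk\to Y\otimes Y^*\to A_2\otimes{\textstyle\bigwedge^2}Y^*,\qquad
Y\to A_2\otimes Y^*\to0.
\]
The first group is zero, and the third has dimension $3n-n=2n$. The second is
the space of endomorphisms $X$ of $Y$ that are self-adjoint for
$p_1,p_2,p_3$, modulo scalars. It remains to see that every such $X$ is a
scalar.

Define $D$ by $Dx_i=x_{i+1}$ for $i<n$ and $Dx_n=0$, so that
$p_2(y,y')=p_1(Dy,y')$. Then
\[
p_1(DXy,y')=p_2(Xy,y')=p_2(y,Xy')=p_1(Dy,Xy')=p_1(XDy,y').
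\]
Hence $X$ commutes with $D$, and so $X=\sum_{m<n}c_mD^m$. For $i<n$,
\[
c_{n-i}=p_3(Xx_i,x_n)=p_3(x_i,Xx_n)=0.
\]
Thus $X=c_0$, as required.
\end{proof}

\subsection{Curves and Segre varieties}

Actions over a polynomial ring localize at the homogeneous maximal ideal, so
Corollary \ref{cor:type} applies to homogeneous coordinate rings.

\begin{cor}\label{cor:geometry}
Let $X\subseteq\mathbb P^r$ be one of the following varieties, and let $n$ be
its codimension.
\begin{enumerate}
\item A smooth nonhyperelliptic complex curve of genus $g\ge3$, embedded by a
complete linear series of sufficiently large degree.
\item The Segre variety $\mathbb P^{p-1}\times\mathbb P^{p}$ with $p\ge3$,
over any field.
\end{enumerate}
Then no regular sequence of length $n$ acts on the minimal free resolution of
the homogeneous coordinate ring of $X$. In particular, this resolution is not
a DG algebra.
\end{cor}

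\begin{proof}
In the first case the ring is Cohen--Macaulay with $h$-vector $(1,n,g)$, and
$r=n+1$. The gonality theorem of Ein and Lazarsfeld \cite{EL15} says that, in
large degree, $\beta_{i,i+1}=0$ for $i>r-\operatorname{gon}(X)$. Since the
gonality is at least three, $\beta_{n-1,n}=\beta_{n,n+1}=0$. The two highest
coefficients of $(1-t)^n(1+nt+gt^2)$ then give $\beta_n=g$ and
$\beta_{n-1}=(g-1)n$. This contradicts Corollary \ref{cor:type} as soon as
$n>\binom g2$.

In the second case the ring is defined by the $2\times2$ minors of a generic
$p\times(p+1)$ matrix $(x_{ij})$, and $n=p(p-1)$. It is Cohen--Macaulay, and
its canonical module is the ideal generated by one column
\cite[Chapter 8]{BV88}, namely
\[
\bigoplus_{m\ge0}\Sym^{m+1}\Bbbk^p\otimes\Sym^m\Bbbk^{p+1}.
\]
This module is presented by $p$ generators $z_i$ and the relations
$x_{ij}z_{i'}-x_{i'j}z_i$. Indeed, these relations allow precisely all
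permutations of the row indices in a monomial
$z_{i_0}x_{i_1j_1}\cdots x_{i_mj_m}$. Thus $\beta_n=p$ and
$\beta_{n-1}\le(p+1)\binom p2$. Corollary \ref{cor:type} would require
$\beta_{n-1}\ge(2p-1)\binom p2$, which fails for $p\ge3$.
\end{proof}

\section{A Gorenstein example}\label{sec:gor}

A Gorenstein quotient and its canonical module are both cyclic, so Theorem
\ref{thm:rank} gives only the binomial bounds for them. We instead use a
resolution whose middle differential has rank seven, one more than in the
Koszul complex. This leaves so little room for an action that a cohomology
class is forced to vanish. The ground field in this section is $\CC$.

\subsection{The resolution}

Let $V$ be a ten-dimensional vector space with a nondegenerate symmetric
form $g$, and write $v^\flat=g(v,-)$. Let $\Sigma$ and $\Sigma^*$ be the
half-spin representations of $\Spin(V)$, of dimension $16$. Clifford
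multiplication by $v\in V$ gives symmetric maps $\Sigma\to\Sigma^*$ and
$\Sigma^*\to\Sigma$, whose composites are $g(v,v)$. For $\lambda\in\Sigma$,
define $q(\lambda)\in V$ and $\Omega(\lambda)\in\bigwedge^5V^*$ by
\[
g(q(\lambda),v)=\langle v\lambda,\lambda\rangle,\qquad
\Omega(\lambda)(v_1,\dots,v_5)=
\langle(v_1\wedge\dots\wedge v_5)\lambda,\lambda\rangle.
\]
Both are nonzero equivariant quadratic maps. We use three classical facts.

\begin{itemize}
\item[(S1)] One has $q(\lambda)\lambda=0$. The ten quadrics $q_v=g(q,v)$
generate the ideal of the spinor tenfold in $\mathbb P(\Sigma)$. This ideal
is Gorenstein of codimension five, and the quotient has Betti numbers
$1,10,16,16,10,1$ in degrees $0,2,3,5,6,8$ \cite{Muk95,CR02}.
\item[(S2)] The spinors with $q(\lambda)\ne0$ form one orbit. The stabilizer
of such a spinor is $\Spin_7\ltimes\CC^8$, where $\Spin_7$ acts on
$q(\lambda)^\perp/q(\lambda)$ by its spin representation \cite{Igu70}. The
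only vectors $v$ with $v\lambda=0$ are the multiples of $q(\lambda)$.
\item[(S3)] The invariant four-forms on the spin representation of $\Spin_7$
are the multiples of the Cayley form. On the real form $\mathbb R^8=\CC^4$,
with Kähler form $\omega_0$, it is
$\Phi_0=\frac12\omega_0^2+
\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3\wedge dz_4)$. The compact group
$\Spin(7)$ is transitive on orthonormal pairs in $\mathbb R^8$ \cite{Har90}.
\end{itemize}

Fix any five-dimensional subspace $\Pi\subseteq\Sigma$ on which $q$ vanishes
only at the origin. A general subspace has this property. Let $P=\CC[\Pi]$,
and let $I\subseteq P$ be generated by the restricted quadrics $q_v$. By
(S1), the ring $P/I$ is Gorenstein with Hilbert function $(1,5,5,1)$, and it
has the graded Betti numbers listed there. Let $R$ be the localization or the
completion of $P$ at the origin. Let $F$ be the minimal resolution of $R/IR$,
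with $F_1=V\otimes R$ and first differential $q^\flat$.

Write $U$ for the punctured spectrum of $R$. All cohomology below is taken on
$U$ unless another space is named. Recall that
\begin{equation}\label{eq:depth}
H^0(\cO)=R,\qquad H^1(\cO)=H^2(\cO)=H^3(\cO)=0,\qquad H^4(\cO)=H^5_\fm(R).
\end{equation}
The complex $F$ is exact on $U$. Its cycles $Z_0=\cO,Z_1,\dots,Z_4$ are vector
bundles of ranks $1,9,7,9,1$. Let
\[
e_j\in H^1(Z_{j-1}^*\otimes Z_j)
\]
be the class of $0\to Z_j\to F_j\to Z_{j-1}\to0$. We abbreviate $Z=Z_1$ and
$e=e_1$. Thus $Z=q^\perp\subseteq V\otimes\cO$, and self-duality of $F$ gives
$Z_3\cong Z^*$.

We will repeatedly use graded commutativity of the cup product in the
following form. If $\epsilon\in H^1(\mathcal V)$, then
$\epsilon^m\in H^m(\mathcal V^{\otimes m})$ transforms by the sign under
permutations of the factors. Hence its image under a bundle map
$\mathcal V^{\otimes m}\to\mathcal V'$ depends only on the alternation of
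that map.

\subsection{The obstruction}

\begin{thm}\label{thm:gorenstein}
No system of parameters of $R$ acts on $F$.
\end{thm}

For $\xi\in H^2(Z^*\otimes Z_3)$, write $\xi^2$ for the image of its cup square
in $H^4(\Sym^2Z^*\otimes\Sym^2Z_3)$. The proof has three steps.
\begin{enumerate}
\item An action forces $\xi^2=0$ for every such $\xi$.
\item For a class $\xi$ built from $\Omega$, the square is a nonzero multiple
of $G\mu$. Here $G$ is the Gram determinant of $g$, and $\mu\in H^4(\cO)$ is
dual to the socle of $P/I$.
\item There is a global section of $\Sym^2Z\otimes\Sym^2Z$ that pairs
nontrivially with $G\mu$.
\end{enumerate}

\subsubsection{What an action forces}

\begin{prop}\label{prop:vanishing}
If a system of parameters acts on $F$, then $\xi^2=0$ for every
$\xi\in H^2(Z^*\otimes Z_3)$.
\end{prop}

\begin{proof}
We first show that $\eta=e_3e_2$ generates $H^2(Z^*\otimes Z_3)$ as an
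$R$-module. By \eqref{eq:depth} and exactness of $F$, the connecting maps give
\[
R/IR\cong H^1(Z_1)\cong H^2(Z_2)\cong H^3(Z_3),\qquad
H^2(Z_3)\cong H^1(Z_2)=0.
\]
So $e_3e_2e_1$ generates $H^3(Z_3)$. The sequence
$0\to Z_3\to F_1^*\otimes Z_3\to Z^*\otimes Z_3\to0$ gives an injection
$H^2(Z^*\otimes Z_3)\to H^3(Z_3)$, which sends $\eta$ to $\pm e_3e_2e_1$. Thus
$\eta$ is a generator, and it suffices to prove that $\eta^2=0$.

Let $\boldsymbol f$ act on $F$. Let $W$ be the kernel of
$f\colon\cO^5\to\cO$, a bundle of rank four, and let $\epsilon\in H^1(W)$ be
the class of $0\to W\to\cO^5\to\cO\to0$. For a cycle $z$, equation
\eqref{eq:linear} gives $\dd\sigma_vz=f(v)z$. Hence
$v\otimes z\mapsto\sigma_vz$ defines a morphism of extensions
\[
\begin{array}{ccccccccc}
0&\to&W\otimes Z_{j-1}&\to&\cO^5\otimes Z_{j-1}&\to&Z_{j-1}&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
0&\to&Z_j&\to&F_j&\to&Z_{j-1}&\to&0.
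\end{array}
\]
It follows that $e_j$ is the image of $\epsilon$ under
$W\to Z_{j-1}^*\otimes Z_j$. For local sections $a$ of $Z$ and $b$ of $Z_3^*$,
define a two-form on $W$ by
\[
\omega_{a,b}(w,w')=b(\sigma_w\sigma_{w'}a).
\]
Then $\eta^2$ is, up to a nonzero constant, the image of $\epsilon^4$ under the
bundle map $W^{\otimes4}\to\Sym^2Z^*\otimes\Sym^2Z_3$ given by
$\omega_{a,b}\wedge\omega_{a,b}$. We show that this map is zero. It is enough
to do so over the fraction field $L$ of $R$.

The algebra $\Lambda'=\bigwedge W_L$ acts on the graded space
$\bigoplus_j(Z_j)_L$. Theorem \ref{thm:ce} gives
$\sigma_1\cdots\sigma_5(1)\ne0$. Since $W_L$ is a hyperplane in $L^5$, the top
exterior power of $W_L$ does not kill $1\in Z_0$. Therefore $\Lambda'\cdot1$ is
a free $\Lambda'$-module. An exterior algebra is self-injective, so there is a
graded decomposition
\[
\bigoplus_j(Z_j)_L=\Lambda'\cdot1\ \oplus\ Z',\qquad
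\dim Z'_2=7-\binom42=1.
\]
If $a'\in Z'_1$ and $\sigma_w\sigma_{w'}a'\ne0$, then $\sigma_wa'$ and
$\sigma_{w'}a'$ are linearly independent in $Z'_2$, which is impossible. So
products of two elements of $W_L$ kill $Z'_1$.

Now write $a=\sigma_{w_0}(1)+a'$ with $w_0\in W_L$ and $a'\in Z'_1$. Then
\[
\omega_{a,b}(w,w')=b(\sigma_w\sigma_{w'}\sigma_{w_0}(1)).
\]
This form is zero if $w_0=0$, and otherwise it has $w_0$ in its kernel. A
degenerate two-form on a four-dimensional space has square zero.
\end{proof}

\subsubsection{Computing a square}

The identity $q(\lambda)\lambda=0$ and the Clifford relations give
\begin{equation}\label{eq:fierz}
g(q,q)=0,\qquad\iota_q\Omega=0,\qquad q^\flat\wedge\Omega=0.
\end{equation}
Wherever $q\ne0$, we can therefore write $\Omega=q^\flat\wedge\widetilde\Phi$
locally. The restriction $\Phi$ of $\widetilde\Phi$ to $q^\perp$ is well
defined, and it descends to $q^\perp/q$. By (S2), it is nonzero and invariant
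under $\Spin_7$. By (S3), it is a nonzero multiple of the Cayley form. Put
\[
G(a,b)=g(a,a)g(b,b)-g(a,b)^2.
\]

\begin{lem}\label{lem:cayley}
There is a constant $\kappa\ne0$ such that, whenever $q(\lambda)\ne0$ and
$a,b\in q(\lambda)^\perp$, the following identity of four-forms holds on
$q(\lambda)^\perp$:
\begin{equation}\label{eq:cayley}
\begin{split}
\kappa^{-1}(\iota_b\iota_a\Phi)^2={}&G(a,b)\Phi
-g(b,b)\,a^\flat\wedge\iota_a\Phi-g(a,a)\,b^\flat\wedge\iota_b\Phi\\
&+g(a,b)\bigl(a^\flat\wedge\iota_b\Phi+b^\flat\wedge\iota_a\Phi\bigr)
+a^\flat\wedge b^\flat\wedge\iota_b\iota_a\Phi.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
First consider $\Phi_0$ on $\mathbb R^8$. Both sides are multiplied by $\det^2$
when $\mathrm{GL}_2$ acts on the pair $(a,b)$. By (S3), we may thus assume that
$a,b$ is the standard real basis of the first factor of $\CC\oplus\CC^3$. The
right side is then the restriction of $\Phi_0$ to $\CC^3$, extended by zero. It
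equals $\frac12\omega^2$, where $\omega$ is the Kähler form of $\CC^3$. Since
$\iota_b\iota_a\Phi_0=\omega$, the identity holds with $\kappa=2$. It is
polynomial in $a$ and $b$, so it holds over $\CC$.

For the form $t\Phi_0$ the identity holds with $\kappa=2t$. Hence it holds at
each $\lambda$ for a unique $\kappa(\lambda)\ne0$. This function is invariant
under $\Spin(V)$, so it is constant by (S2).
\end{proof}

On $U$, the form $\Phi$ is a global section of $\bigwedge^4Z^*$. Define
\[
\mu=\Phi(e^4)\in H^4(\cO)=H^5_\fm(P).
\]

\begin{lem}\label{lem:mu}
One has $\gamma\mu\ne0$ for every $\gamma\in P_3\setminus I_3$.
\end{lem}

\begin{proof}
Consider the exact sequences
\[
0\to{\textstyle\bigwedge^{j-1}}Z^*\xrightarrow{\ q^\flat\wedge\ }
{\textstyle\bigwedge^j}V^*\otimes\cO\to{\textstyle\bigwedge^j}Z^*\to0
\qquad(1\le j\le4).
\]
Their connecting maps are contractions with $e$, up to sign. By
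\eqref{eq:depth}, their composite $H^0(\bigwedge^4Z^*)\to H^4(\cO)$ has as its
kernel the image of $\bigwedge^4V^*\otimes R$.

Suppose that $\mu=0$. Then $\Omega=q^\flat\wedge\chi$ on $\Pi$ for some
$\chi\in\bigwedge^4V^*\otimes R$. Comparing quadratic terms, we may take $\chi$
to be constant. By \eqref{eq:fierz}, $q^\flat\wedge\iota_q\chi=0$. The Koszul
cohomology of $I$ vanishes below degree five, so
$\iota_q\chi=q^\flat\wedge\zeta$ for a constant two-form $\zeta$. The values of
$q$ on $\Pi$ span $V$, because the ten quadrics are independent. Hence
$\iota_v\chi=v^\flat\wedge\zeta$ for all $v\in V$. Summing over an orthonormal
basis gives
\[
4\chi=\sum_iv_i^\flat\wedge\iota_{v_i}\chi
=\sum_iv_i^\flat\wedge v_i^\flat\wedge\zeta=0.
\]
So $\Omega$ vanishes on $\Pi$, contrary to (S2). Thus $\mu\ne0$.

Place $V$ in internal degree zero. Then $e$ is homogeneous of degree $-2$ and
$\Phi$ of degree zero, so $\mu$ lies in $H^5_\fm(P)_{-8}=P_3^*$. Since $Ie=0$,
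the nonzero functional $\mu$ vanishes on the hyperplane $I_3\subset P_3$. Its
kernel is therefore exactly $I_3$.
\end{proof}

\begin{prop}\label{prop:square}
Let $\xi\in H^2(Z^*\otimes Z^*)$ be the image of $e^2$ under
$w\otimes w'\mapsto\Phi(-,-,w,w')$. Then
\[
\xi^2=\tfrac{\kappa}{6}\,G\mu\quad\text{in}\quad
H^4(\Sym^2Z^*\otimes\Sym^2Z^*).
\]
\end{prop}

\begin{proof}
The class $\xi^2$ is the image of $e^4$ under the map that sends
$w_1\otimes\dots\otimes w_4$ to the biquadratic form
\[
(a,b)\longmapsto\Phi(a,b,w_1,w_2)\,\Phi(a,b,w_3,w_4).
\]
The alternation of this map is $\frac16(\iota_b\iota_a\Phi)^2$. Substitute
\eqref{eq:cayley}. The first term contributes $\frac\kappa6G\mu$.

Each remaining term is a sum of bundle maps in which one argument $w_i$ enters
only through $g(a,w_i)$ or $g(b,w_i)$. Such a map factors through
$\flat\colon Z\to Z^*$ on one tensor factor. The sequence
$0\to\cO\to V^*\otimes\cO\to Z^*\to0$ and \eqref{eq:depth} give $H^1(Z^*)=0$.
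Hence $\flat$ kills $e$, and these terms contribute zero.
\end{proof}

\subsubsection{A section that detects the square}

Let $B=\Sym V$, and make $P$ a $B$-algebra by $v\mapsto q_v$. For an orthonormal
basis $v_i$ of $V$, the rule $s\mapsto\sum_iv_is\otimes v_i$ defines a map
$\Sigma\otimes B(-1)\to\Sigma^*\otimes B$. Let $\widetilde N$ be its cokernel,
and put
\[
N=\widetilde N/\Pi^\perp B
=\coker\bigl(\Sigma\otimes B(-1)\to\Pi^*\otimes B\bigr).
\]
Since $q(\lambda)\lambda=0$, the inclusion $\Pi^*=P_1\subseteq P$ extends to a
$B$-linear map $N\to P$. It sends $N_m$ onto $(I^m)_{2m+1}$.

\begin{lem}\label{lem:N}
The map $N_2\to P_5$ is surjective, and the map $N_3\to P_7$ is bijective.
\end{lem}

\begin{proof}
Let $\nu\in P_5^*$ vanish on $(I^2)_5$. For $v\in V$, the functional
$h\mapsto\nu(q_vh)$ on $P_3$ vanishes on $I_3$. It therefore equals
$\alpha(v)\mu$ for some $\alpha\in V^*$. If $\sum l_iq_{v_i}=0$ is a linear
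syzygy, then $\mu(h\sum\alpha(v_i)l_i)=0$ for all $h\in P_2$. Gorenstein duality
gives $\sum\alpha(v_i)l_i=0$. As $I$ is linearly presented, $\alpha$ defines a
homomorphism $I\to P$ of degree $-2$. But $\Hom_P(I,P)=P$, so $\alpha=0$. Thus
$\nu$ vanishes on $I_5=P_5$. This proves that $N_2\to P_5$ is onto, and
multiplying by $I_2$ shows that $N_3\to P_7$ is onto.

It remains to prove that $\dim N_3=\dim P_7=330$. The square of Clifford
multiplication is the quadratic form. Hence the presentation of $\widetilde N$
is injective, and
\[
\dim\widetilde N_3=16\,(220-55)=2640.
\]
Also, $\widetilde N$ is a module over the coordinate ring of the
eight-dimensional quadric $Q\subset\mathbb P(V)$. Its sheaf $\cE$ is a spinor
bundle, with rank eight and determinant $\cO_Q(4)$. The fiber of $\cE^*$ at
$[v]$ is the kernel of $v\colon\Sigma\to\Sigma^*$.

Consider the map $\Pi^\perp\otimes\cO_Q\to\cE$, whose source has rank $11$. It
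fails to be onto at $[v]$ exactly when $v\lambda=0$ for some nonzero
$\lambda\in\Pi$. By (S2), this means that $[v]=[q(\lambda)]$. The degeneracy
locus thus has codimension at least $4=11-8+1$, so the Buchsbaum--Rim complex is
exact \cite[Theorem A2.10]{Eis95}. After twisting by $\cO_Q(3)$, it reads
\[
0\to(\Sym^2\cE^*)(-1)\to\cE^*(-1)^{11}\to\cO_Q(-1)^{55}\to
\Pi^\perp\otimes\cO_Q(3)\to\cE(3).
\]

We apply Bott's theorem \cite{Bot57} to the first three terms. With a suitable
sign for the last coordinate, $\cO_Q(1)$ and $\cE$ have highest weights
$(1,0,0,0,0)$ and $(\frac12,\frac12,\frac12,\frac12,\frac12)$, and
$\cE^*\cong\cE(-1)$. The irreducible summands of the three terms have highest
weights
\[
(-2,1,1,1,1),\quad(-2,0,0,0,0),\quad
(-\tfrac32,\tfrac12,\tfrac12,\tfrac12,\tfrac12),\quad(-1,0,0,0,0).
\]
After adding the half-sum $(4,3,2,1,0)$ of the positive roots, each has two
equal coordinates. So all cohomology of these bundles vanishes, and
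\[
\Pi^\perp\otimes H^0(Q,\cO_Q(3))\to H^0(Q,\cE(3))
\]
is injective. This map factors through $\widetilde N_3$, and
$\dim H^0(Q,\cO_Q(3))=210$. Consequently
$\dim N_3=2640-11\cdot210=330$.
\end{proof}

\begin{prop}\label{prop:section}
The class $G\mu\in H^4(\Sym^2Z^*\otimes\Sym^2Z^*)$ is nonzero.
\end{prop}

\begin{proof}
Write $\Sch_\lambda$ for the Schur module $\Sch_\lambda V$. Eisenbud, Fl\o ystad,
and Weyman construct an equivariant pure resolution over $B$ with degree
sequence $(0,1,2,4,5,\dots,11)$ \cite[Section 3]{EFW11}. It begins
\begin{equation}\label{eq:efw}
\Sch_{2,2}\otimes B(-2)\xrightarrow{\ \delta\ }\Sch_{2,1}\otimes B(-1)
\xrightarrow{\ \delta\ }\Sch_{1,1}\otimes B\to C\to0,
\end{equation}
where the maps $\delta$ are induced by the Pieri inclusions. The module $C$ has
finite length and is concentrated in degrees $0$ and $1$.

The presentation of $N$ shows that $\Tor_1^B(C,N)$ is a subquotient of
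$\Sigma\otimes C(-1)$. It therefore vanishes in degree three. Computing it from
\eqref{eq:efw}, we find that
\begin{equation}\label{eq:exact}
\Sch_{2,2}\otimes N_1\to\Sch_{2,1}\otimes N_2\to\Sch_{1,1}\otimes N_3
\end{equation}
is exact.

The form $G$ is nonzero and invariant under $b\mapsto b+ta$. So it lies in the
summand $\Sch_{2,2}^*$ of $\Sym^2V^*\otimes\Sym^2V^*$. Choose
$\theta_0\in\Sch_{2,2}$ with $\langle G,\theta_0\rangle=1$, and choose
$\gamma\in P_3\setminus I_3$. By Lemma \ref{lem:N}, the element
$\delta(\theta_0\otimes\gamma)\in\Sch_{2,1}\otimes P_5$ lifts to some
$y\in\Sch_{2,1}\otimes N_2$. The image of $\delta y$ in $\Sch_{1,1}\otimes P_7$
is zero, so $\delta y=0$ by the same lemma. By \eqref{eq:exact}, $y=\delta y'$
for some $y'\in\Sch_{2,2}\otimes N_1$. Let $\theta_1\in\Sch_{2,2}\otimes I_3$ be
the image of $y'$, and put
\[
\theta=\theta_0\otimes\gamma-\theta_1\in\Sch_{2,2}\otimes P_3.
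\]
Then $\delta\theta=0$ and $\langle G,\theta\rangle\equiv\gamma$ modulo $I_3$.

View $\Sch_{2,2}$ inside $\Sym^2V\otimes\Sym^2V\subseteq V^{\otimes4}$. By
Pieri's rule, every $\mathrm{GL}(V)$-equivariant map
$\Sch_{2,2}\to V^{\otimes3}\otimes V$ factors through the inclusion
$\Sch_{2,2}\to\Sch_{2,1}\otimes V$. Thus $\delta\theta=0$ implies that
contracting $\theta$ with $q^\flat$ in any of its four positions gives zero. In
other words, $\theta$ is a global section of $\Sym^2Z\otimes\Sym^2Z$. Its pairing
with $G\mu$ is $\langle G,\theta\rangle\mu$, which is nonzero by Lemma
\ref{lem:mu}.
\end{proof}

\subsubsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:gorenstein}]
Identify $Z_3$ with $Z^*$. Propositions \ref{prop:square} and
\ref{prop:section} give a class $\xi\in H^2(Z^*\otimes Z_3)$ with $\xi^2\ne0$.
By Proposition \ref{prop:vanishing}, no system of parameters acts on $F$.
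\end{proof}

\begin{cor}\label{cor:spinor}
Let $X$ be the spinor tenfold, or a nonempty linear section of it of the
expected dimension. Then no regular sequence of length five acts on the minimal
free resolution of its homogeneous coordinate ring. This applies to a general
canonical curve of genus seven.
\end{cor}

\begin{proof}
Suppose that $f_1,\dots,f_5$ acts. These elements lie in the ideal of $X$.
Localize at the vertex, and extend them to a system of parameters by general
linear forms. The linear forms cut out a five-dimensional subspace $\Pi$ on
which $q$ vanishes only at the origin. The resolution restricts to the complex
$F$ above, and $f_1,\dots,f_5$ restricts to a system of parameters acting on
it. This contradicts Theorem \ref{thm:gorenstein}. The last assertion follows
from Mukai's description of the general canonical curve of genus seven as such
a linear section \cite{Muk95}.
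\end{proof}

\begin{rem}
Theorems \ref{thm:modules} and \ref{thm:cyclic} hold in every characteristic,
including mixed characteristic, and in all dimensions from their thresholds on.
The argument of this section uses characteristic zero and the rank seven of
$Z_2$. It does not provide Gorenstein examples in positive characteristic or in
dimension greater than five.
\end{rem}

\end{document}
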